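# A 12.6-Approximation for Asymmetric Multi-Path TSP in Time $n^{O(k)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christalla and Traub gave an $O(k)$-approximation for Asymmetric Multi-Path TSP with $k$ terminal pairs in time $n^{O(k)}$. We improve the ratio to the absolute constant $12.6$ within the same time bound. We also show that every $\alpha$-approximation for ATSP yields an $(\alpha+1+\varepsilon)$-approximation in time $n^{O(k/\varepsilon^2)}$. The main tool is a circulation lemma that turns any cover by few paths into a feasible solution at essentially additive cost.

## 1. Introduction

In **Asymmetric Multi-Path TSP** we are given an $n$-vertex digraph with nonnegative edge costs $c$, and pairs $(s_1,t_1),\dots,(s_k,t_k)$. We seek $s_i$–$t_i$ walks of minimum total cost $\mathrm{OPT}$ that together visit every vertex, or must report that none exist. Running times omit factors polynomial in the input length.

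### Previous results

- Friggstad [Fri13] showed that feasibility is NP-hard when $k$ is part of the input. He gave an $O(\log n)$-approximation for $k=2$.
- Christalla and Traub [CT26] gave an $O(k)$-approximation in time $n^{O(k)}$.
- For ATSP, following [STV20, TV22, TV25, Vyg26], Hajiaghayi and Yun [HY26] obtained ratio $R_*+\varepsilon$, where $R_*=6+\sqrt2+\sqrt{15+6\sqrt2}<12.261$.
- Li [Li26] proved that, for every *constant* $k$, an $\alpha$-approximation for ATSP yields a polynomial-time $(\alpha+\varepsilon)$-approximation for $k$ pairs. This gives ratio $R_*+\varepsilon$ in time $n^{g(k,\varepsilon)}$ for some function $g$. That theorem does not assert an exponent linear in $k$; Section 7 describes an obstacle to obtaining one from its analysis.

To my knowledge, the best ratio previously known in time $n^{O(k)}$ was therefore $O(k)$.

### New results

**Theorem 1.** Asymmetric Multi-Path TSP has a $12.6$-approximation algorithm with running time $n^{O(k)}$.

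**Theorem 2.** Let $\alpha\ge1$ be a constant and $0<\varepsilon\le1$. A polynomial-time $\alpha$-approximation for ATSP yields an $(\alpha+1+\varepsilon)$-approximation for Asymmetric Multi-Path TSP in time $n^{O(k/\varepsilon^2)}$.

Both rest on a merging theorem. The corresponding step in [CT26] loses a factor proportional to the number of paths.

**Theorem 3.** Given an integer $q\ge1$ and any $\ell$ walks $Q$ that cover all vertices, one can compute a solution of cost at most $(1+1/q)(c(Q)+\mathrm{OPT})$ in time $n^{O(q(k+\ell))}$.

For fixed $k$, Li's ratio is smaller than $12.6$ by about $0.34$, and I do not improve that ratio. What is new is a constant ratio together with an exponent linear in $k$.

The dynamic program in Section 2 follows Feige and Singh [FS07], Traub and Vygen [TV25], and especially Li [Li26], who uses unions of intervals of a reference solution as states. The recursion in Section 5 follows the boosting idea of Traub, Vygen and Zenklusen [TVZ22]. The new ingredients are the circulation argument in Section 3 and the backbone construction in Section 6.

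## 2. Preliminaries and a dynamic program

If $k>n$, the usual dynamic program over vertex subsets solves the problem exactly in time $2^n\le n^{O(k)}$. So assume $k\le n$.

Scale the costs to integers and pass to the metric closure. Replace infinite distances by a number larger than the approximation ratio times $(n+k)$ times the largest finite distance. This preserves the triangle inequality, and an approximate solution uses such an edge only if the original instance is infeasible. Finally, let each $s_i$ and $t_i$ be a new co-located copy of the original vertex. This at most triples $n$ and makes the $2k$ terminals distinct.

For an edge multiset $F$, let $\delta_F^-(U)$, $\delta_F^+(U)$ and $\delta_F(U)$ be its edges entering, leaving and crossing $U$. Shortcutting a walk increases neither its cost nor the number of times it crosses any set.

### Tasks

A *path partition* $P$ of $W$ is a set of vertex-disjoint paths whose vertex sets have union $W$. One-vertex paths are allowed. We write $|P|$ for the number of paths and $\operatorname{ends}(P)$ for the set of their (first, last) pairs. For $U\subseteq W$, the induced subgraph $P[U]$ is a path partition of $U$ with at most $|P|+|\delta_P(U)|$ paths.

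A *task* $I=(W,\Pi)$ consists of a vertex set $W$ and a set $\Pi$ of mutually vertex-disjoint ordered pairs in $W$. Pairs $(a,a)$ are allowed. A *solution* consists of an $a$–$b$ walk for each $(a,b)\in\Pi$, such that the walks together visit all of $W$. Define

$$\operatorname{opt}(I)=\min\{c(P): P\text{ is a path partition of }W,\ \operatorname{ends}(P)=\Pi\},\qquad D(I)=\sum_{(a,b)\in\Pi}c(a,b).$$

Then $D(I)\le\operatorname{opt}(I)$.

A task is *proper* if it has $p\ge1$ pairs with $2p$ distinct ends, called *terminals*. For a proper task, shortcutting shows that $\operatorname{opt}$ is the minimum cost of a solution. Our input is a proper task.

Deleting a pair $(a,a)$ together with the vertex $a$ changes neither $\operatorname{opt}$ nor $D$. If no pair remains, the task is empty or has $\operatorname{opt}=\infty$. Hence an algorithm whose guarantee involves only $\operatorname{opt}$ and $D$ need only handle proper tasks.

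### Ordered partitions

Let $P,Q$ be path partitions of $W$. Let $\mathcal W=(W_1,\dots,W_m)$ be an ordered partition of $W$, with prefixes $U_j=W_1\cup\dots\cup W_j$. Its *width for $(P,Q)$* is

$$|P|+|Q|+\max_j\bigl(|\delta_P(U_j)|+|\delta_Q(U_j)|\bigr).$$

Let $\operatorname{cut}(P,\mathcal W)$ be the cost of the edges of $P$ between different parts. Write $I_P(U)=(U,\operatorname{ends}(P[U]))$.

**Lemma 4.** Suppose we are given a task $(W,\Pi)$, a path partition $Q$ of $W$, and an integer $w$. Let $A$ be a procedure that, on a task $J$ with at most $2w$ pairs, returns a solution of cost $A(J)$ or fails, in which case $A(J)=\infty$. With $n^{O(w)}$ time and calls to $A$, we can compute a solution of cost at most

$$\operatorname{cut}(P,\mathcal W)+\sum_j A(I_P(W_j)).$$

This bound holds simultaneously for every path partition $P$ of $W$ with ends $\Pi$ and every $\mathcal W$ of width at most $w$ for $(P,Q)$.

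*Proof.* A *state* is a task $(U,\Sigma)$ in which $U$ is a union of at most $2w$ subpaths of $Q$ and $|\Sigma|\le4w$. There are $n^{O(w)}$ states. For each state, keep the cheapest solution obtained by one of three operations:

1. Call $A$, if $|\Sigma|\le 2w$.
2. Unite the solutions of two states with disjoint nonempty vertex sets.
3. In the solution of a state on the same vertex set, join an $a$–$b$ walk to another, $a'$–$b'$, walk by the edge $(b,a')$.

Process the states by increasing $|U|$ and then by decreasing $|\Sigma|$.

Fix $P$ and $\mathcal W$. An edge crossing $W_j$ crosses $U_{j-1}$ or $U_j$. Thus $P$ and $Q$ each induce at most $2w$ paths on every part and every prefix.

Operation 1 therefore applies to $I_P(W_j)$. Operation 2 unites this state with $I_P(U_{j-1})$. Applying operation 3 to each edge of $P$ between these two sets then reaches $I_P(U_j)$. The bound follows by induction on $j$. ∎

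## 3. Merging by a circulation

We want to complete the paths of $Q$ to closed walks, using only a small fraction of another path partition $P$. The next lemma shows that this is possible if we may drop the edges of $Q$ in one chain of small cuts.

**Lemma 5.** Let $P,Q$ be path partitions of $W$, and let $q\ge1$ be an integer. Let $H$ be the multigraph formed by the disjoint union of their edge sets. There are an ordered partition of $W$ into *levels* and an integral circulation $z\ge0$ on $H$ such that:

1. Every prefix is crossed by at most $(2q+1)|Q|+|P|$ edges of $H$.
2. $z\le2$ on $Q$ and $z\le1$ on $P$. Moreover, $z\ge1$ on every edge of $Q$ inside a level.
3. $c(z)\le(1+1/q)\,c(Q)+c(P)/q$.

*Proof.* Build a network on $W$. Every edge $e$ of $H$ gives an arc $e'$ of capacity $1$ and profit $0$. Every edge $e$ of $Q$ also gives a parallel arc $e''$ of capacity $q$ and profit $1$.

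Let $f$ be a circulation of maximum profit. By LP duality there is a potential $\pi:W\to\mathbb R$ such that an arc $(u,v)$ of profit $g$ is saturated if $g+\pi(u)-\pi(v)>0$, and is empty if $g+\pi(u)-\pi(v)<0$.

The levels are the classes of equal potential, in increasing order. It follows that:

- if $e$ goes to an earlier level, all its arcs are saturated;
- if $e\in Q$ lies inside a level, $e''$ is saturated;
- if $e$ goes to a later level, $e'$ is empty.

For a prefix $U$, flow conservation gives

$$q|\delta_Q^-(U)|+|\delta_H^-(U)|=f(\delta^-(U))=f(\delta^+(U))\le q|\delta_Q^+(U)|\le q|\delta_Q^-(U)|+q|Q|.$$

Hence $|\delta_H^-(U)|\le q|Q|$. Since $|\delta_H^+(U)|\le|\delta_H^-(U)|+|P|+|Q|$, property 1 follows.

Let $x_e$ be the total flow on the arcs of $e$, divided by $q$. Then $x$ is a circulation on $H$. It is at most $1+1/q$ on $Q$, at most $1/q$ on $P$, and at least $1$ on edges of $Q$ inside levels. By integrality of circulation polytopes, there is an integral circulation $z$ with $\lfloor x\rfloor\le z\le\lceil x\rceil$ and $c(z)\le c(x)$. It satisfies properties 2 and 3. ∎

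For an ordered partition $\mathcal Y$, define

$$S(P,\mathcal Y)=\operatorname{cut}(P,\mathcal Y)+\sum_{Y\in\mathcal Y}D(I_P(Y)).$$

This is the cost of $P$ after shortcutting it to the ends of the paths of $P[Y]$, $Y\in\mathcal Y$. In particular, $S(P,\mathcal Y)\le c(P)$.

**Lemma 6.** Let $(W,\Pi)$ be a proper task, and let $Q$ be a path partition of $W$ in which each terminal is a one-vertex path. Put $w=55q|Q|$. In time $n^{O(w)}$ we can compute a solution whose cost $M$ has the following property. For every path partition $P$ of $W$ with ends $\Pi$, there is an ordered partition $\mathcal Y$ of width at most $w$ for $(P,Q)$ with

$$M\le(1+1/q)\,c(Q)+c(P)/q+S(P,\mathcal Y).\tag{1}$$

*Proof.* Apply Lemma 4 with the following procedure. If a task consists of the vertex set and the pair of ends of one subpath of $Q$, return that subpath. Otherwise fail.

For the analysis, fix $P$ and apply Lemma 5. Since $|Q|\ge2|P|$, the levels have width at most $b:=5q|Q|$ for $(P,Q)$.

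Call the paths that $Q$ induces on the levels *blocks*. The blocks partition $W$, and each level has at most $2b$ of them. Let $X$ be the set of first vertices of blocks. It contains all terminals.

*The partition $\mathcal Y$.* Replace each level $L$ by the singletons of $L\cap X$, followed by $L\setminus X$ if this set is nonempty. Each new prefix differs from a prefix of levels by at most $2b$ vertices. Each vertex has degree at most $4$ in $H$. So $\mathcal Y$ has width at most $9b\le w$.

Let $K$ be $P$ shortcut to $X$. Since the vertices of $X$ are singleton parts, $c(K)\le S(P,\mathcal Y)$.

*A solution containing every block.* View $z$ as a multigraph. For each block with at least two vertices, replace one copy of its edges by a single *marked* arc from its first to its last vertex. Property 2 allows this, and the multigraph stays Eulerian.

Decompose this multigraph into cycles, and discard the cycles with no marked arc. In each remaining cycle choose a marked arc, and splice the cycle into $K$ at the tail of that arc, which lies in $X$. Then expand all marked arcs into their blocks.

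We obtain walks with ends $\Pi$ in which every block has a designated contiguous occurrence. For a one-vertex block, this is its occurrence on $K$. For any other block, it is the expansion of its marked arc. Shortcut all other vertex occurrences. The result is a path partition $P'$ of $W$ with ends $\Pi$ that contains every block as a subpath. Moreover,

$$c(P')\le c(K)+c(z),$$

which is at most the right side of (1).

*The dynamic program does at least as well as $P'$.* For a prefix $U$ of levels,

$$|\delta_{P'}(U)|\le|\delta_P(U)|+z(\delta(U))\le2|\delta_P(U)|+2|\delta_Q(U)|.$$

So the levels have width at most $3b$ for $(P',Q)$.

Refine each level into its blocks, in any order. A block is a subpath of both $P'$ and $Q$, so adding it to a prefix creates at most four crossings. The refined partition therefore has width at most $3b+8b=w$. Our procedure returns each block on the corresponding task, and Lemma 4 gives $M\le c(P')$. ∎

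**Proof of Theorem 3.** Shortcut the given walks to a path partition of the nonterminals, and add each terminal as a one-vertex path. This gives at most $\ell+2k$ paths and does not increase the cost. Apply Lemma 6 with $P$ optimal, and use $S(P,\mathcal Y)\le c(P)$. ∎

## 4. Path covers from tours

Let $I=(W,\Pi)$ be a proper task with $p$ pairs, and let $\lambda>0$. Form $G_\lambda$ from the complete digraph on $W$ by adding a root $\rho$. For every $v\in W$, add an edge $(\rho,v)$ of cost $0$ and an edge $(v,\rho)$ of cost $\lambda$. A similar priced return edge is used in [CT26].

A *tour* is a connected spanning Eulerian edge multiset. Closing each path of an optimal path partition through $\rho$ gives a tour $T$ of $G_\lambda$ with

$$c(T)=\operatorname{opt}(I)+p\lambda.$$

For constants $\alpha\ge1$ and $\gamma\ge0$, an **$(\alpha,\gamma)$-tour algorithm** takes $I$ and $\lambda$ and computes in polynomial time a tour of $G_\lambda$ of cost at most

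$$\alpha(\operatorname{opt}(I)+p\lambda)-\gamma D(I).$$

Every $\alpha$-approximation for ATSP is an $(\alpha,0)$-tour algorithm.

**Lemma 7.** Given an $(\alpha,\gamma)$-tour algorithm and an integer $q\ge1$, we can compute in polynomial time a path partition $Q$ of $W$ in which each terminal is a one-vertex path and

$$|Q|\le(3\alpha q+2)p,\qquad c(Q)\le\alpha(1+1/q)\operatorname{opt}(I)-\gamma D(I).$$

*Proof.* Try $\lambda=2^i/(qp)$ for every integer $i$ with $1/(4\alpha)\le2^i\le1+n\max c$. Deleting $\rho$ from the computed tour leaves walks that cover $W$. Their number is at most the cost of the tour divided by $\lambda$. Keep the cheapest cover with at most $3\alpha qp$ walks.

If $\operatorname{opt}\ge1$, one trial has $\operatorname{opt}/2<2^i\le\operatorname{opt}$. It gives at most $\alpha(2qp+p)\le3\alpha qp$ walks and satisfies the cost bound.

If $\operatorname{opt}=0$, then $D=0$. The smallest trial gives at most $\alpha p$ walks of total cost less than $1$, hence of cost $0$.

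Finally, shortcut the walks and separate the terminals as in the proof of Theorem 3. ∎

**Proof of Theorem 2.** Apply Lemma 7 and Theorem 3 with $q=\lceil4\alpha/\varepsilon\rceil$. The ratio is at most

$$(1+1/q)\bigl(\alpha(1+1/q)+1\bigr)\le\alpha+1+(3\alpha+1)/q\le\alpha+1+\varepsilon.$$

The exponent of the running time is $O(q^2k)=O(k/\varepsilon^2)$. ∎

## 5. Removing the additive one when $\gamma>1$

**Proposition 8.** Suppose there is an $(\alpha,\gamma)$-tour algorithm with $1<\gamma\le\alpha$. Then, for every fixed $\varepsilon>0$, Asymmetric Multi-Path TSP has an $(\alpha+\varepsilon)$-approximation in time $n^{O(k)}$.

*Proof.* Put $\beta=\alpha+\varepsilon/2$, and fix $q$ with $\alpha(1+1/q)^2+1/q\le\beta$. Let $\beta_t=\beta+\gamma^{-t}$. We construct algorithms $A_0,A_1,\dots$ such that every task satisfies

$$A_t(I)\le\beta_t\operatorname{opt}(I)-(\gamma-1)D(I).\tag{2}$$

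On a proper task with $p$ pairs, each algorithm first computes $Q$ by Lemma 7 and applies Lemma 6. Here $w=55q|Q|=O(p)$.

Let $P$ be an optimal path partition, let $\mathcal Y$ be the partition from Lemma 6, and put $S=S(P,\mathcal Y)$. The computed solution has cost

$$M\le\beta\operatorname{opt}(I)-\gamma D(I)+S.\tag{3}$$

Algorithm $A_0$ returns this solution. Since $S\le\operatorname{opt}(I)$, it satisfies (2).

Algorithm $A_{t+1}$ also applies Lemma 4 with the same $Q$ and $w$ and with procedure $A_t$. It returns the cheaper of the two solutions.

Put $C=\operatorname{cut}(P,\mathcal Y)$. The tasks $I_P(Y)$, $Y\in\mathcal Y$, have total optimum at most $\operatorname{opt}(I)-C$ and total $D$-value $S-C$. By induction, the second solution has cost

$$M'\le C+\beta_t(\operatorname{opt}(I)-C)-(\gamma-1)(S-C)\le\beta_t\operatorname{opt}(I)-(\gamma-1)S,\tag{4}$$

where we used $\beta_t\ge\gamma$. Average (3) and (4) with weights $1-1/\gamma$ and $1/\gamma$. The terms in $S$ cancel, leaving

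$$\min\{M,M'\}\le\beta_{t+1}\operatorname{opt}(I)-(\gamma-1)D(I).$$

This proves (2).

On $p$ pairs, $A_{t+1}$ uses $n^{O(p)}$ time and $n^{O(p)}$ calls to $A_t$, each with $O(p)$ pairs. Thus $A_t$ runs in time $n^{O(p)}$ for every fixed $t$. Choose $t$ with $\gamma^{-t}\le\varepsilon/2$. ∎

## 6. A tour algorithm that gains from distant terminals

ATSP algorithms in the laminar framework of [STV20] pay little for dual sets that a given backbone already visits. We show that a large value of $D$ forces either a large gap between $c(T)$ and the LP value, or an efficiently computable backbone that visits much dual weight.

### 6.1 Known results on laminar instances

A *strongly laminar instance* consists of:

- a digraph $G$ on $W\cup\{\rho\}$;
- a circulation $x>0$ on $G$ with $x(\delta^-(U))\ge1$ for all nonempty $U\subseteq W$;
- a laminar family $\mathcal L$ of subsets of $W$ with weights $y_L\ge0$, such that $G[L]$ is strongly connected and $x(\delta^-(L))=1$ for every $L\in\mathcal L$.

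For an Eulerian multiset $F$ and a vertex set $B$, write

$$c_y(F)=\sum_{L\in\mathcal L}y_L|\delta_F^-(L)|,\qquad y(\mathcal L)=\sum_{L\in\mathcal L}y_L,\qquad h(B)=\sum_{L\cap B\ne\emptyset}y_L.$$

Our $y_L$ is $2y_L$ in the notation of the references. Fix $\eta>4+2\sqrt2$. We use the following two results. All objects in them are computable in polynomial time.

**Fact A** ([Vyg26], in the form stated in [CT26, Appendix B.2], where the backbone need not be a subgraph of $G$). Suppose $B\ni\rho$ meets every nonsingleton set of $\mathcal L$. There is an Eulerian multiset $F$ of edges of $G$ such that every component of $(W\cup\{\rho\},F)$ meets $B$ and

$$c_y(F)\le2y(\mathcal L)+\eta\sum_{\{v\}\in\mathcal L,\ v\notin B}y_{\{v\}}.$$

**Fact B** ([TV25, Lemmas 7.5 and 7.11] applied to Fact A; see [CT26, Appendix B.4]). For each $U\in\mathcal L$ there is a number $d_U\ge0$ such that:

1. For all $u,v\in U$, there is a $u$–$v$ path $R$ in $G[U]$ with $\sum_{L\subsetneq U}y_L\bigl(\mathbf 1_{u\in L}+|\delta_R^-(L)|\bigr)\le d_U$.
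2. $G[U]$ has a tour $F_U$ with $c_y(F_U)\le(\eta+8)\sum_{L\subsetneq U}y_L-(\eta+2)d_U$.

An **$(\alpha,r)$-augmentation algorithm** takes a strongly laminar instance and *any* vertex set $B\ni\rho$. In polynomial time it returns an Eulerian multiset $F$ of edges of $G$ such that every component of $(W\cup\{\rho\},F)$ meets $B$ and

$$c_y(F)\le\alpha\,y(\mathcal L)-r\,h(B).$$

The standard contraction argument of the framework gives such an algorithm.

**Lemma 9.** There is an $(\eta+8,\eta+6)$-augmentation algorithm.

*Proof.* Let $\mathcal U$ consist of the maximal sets of $\mathcal L$ disjoint from $B$. Contract each $U\in\mathcal U$ to a singleton of weight $y_U+d_U$, and keep the sets that meet $B$. The result is strongly laminar, and Fact A gives a multiset of cost at most

$$2h(B)+(\eta+2)\sum_{U\in\mathcal U}(y_U+d_U).$$

Expand each passage through a contracted vertex by a path from Fact B. This does not increase the cost. Add the tours $F_U$ for $U\in\mathcal U$. Every component now meets $B$. The terms $d_U$ cancel, so the total cost is at most $2h(B)+(\eta+8)(y(\mathcal L)-h(B))$. ∎

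### 6.2 Building the backbone

**Proposition 10.** Let $m\ge1$ be an integer with $2^m\le r\le\alpha$. An $(\alpha,r)$-augmentation algorithm yields an $(\alpha,\gamma)$-tour algorithm with

$$\gamma=r(1-2^{-m})-m.$$

*Proof.* Let the pairs of the task be $(s_i,t_i)$ for $i=1,\dots,p$.

**Step 1: a dual solution that is feasible on all edges.** The ATSP relaxation on $G_\lambda$ minimizes $c(x)$ over circulations $x\ge0$ with $x(\delta^-(U))\ge1$ for all nonempty $U\subseteq W$. Its dual maximizes $\sum_Uy_U$ over potentials $a$ and weights $y\ge0$, subject to

$$\sigma(u,v):=c(u,v)+a_u-a_v-\sum_{U:\,(u,v)\in\delta^-(U)}y_U\ \ge\ 0.$$

Compute optimal primal and dual solutions, and let $\mathrm{LP}$ be their value. Call an edge $e$ *tight* if $\sigma(e)=0$.

With $a$ fixed, the problem for $y$ is the dual of the minimum-cost $\rho$-arborescence problem for the nonnegative costs $c(u,v)+a_u-a_v$. Recompute $y$ by the primal-dual arborescence algorithm [Edm67, Ful74]. It repeatedly raises $y_U$ for a strongly connected component $U$ of the tight edges on $W$ that no tight edge enters.

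Thus we may assume that $y$ is optimal, that its support $\mathcal L$ is laminar, and that each $L\in\mathcal L$ is strongly connected by tight edges inside $L$.

Every Eulerian multiset $F$ satisfies $c(F)=\sigma(F)+c_y(F)$. For the tour $T$ from Section 4, this gives

$$\Delta:=c(T)-\mathrm{LP}=\sigma(T)+\sum_{L\in\mathcal L}y_L\bigl(|\delta_T^-(L)|-1\bigr).\tag{5}$$

Every term on the right is nonnegative.

**Step 2: greedy routing.** Start with $B=\{\rho\}$. Call $L\in\mathcal L$ *hit* if it meets the current $B$, and define

$$\operatorname{len}_B(e)=\sigma(e)+\sum_{L\text{ hit}:\ e\in\delta^-(L)}y_L.$$

These lengths are nonnegative and can only increase as $B$ grows.

Perform $m$ rounds. In each round, do the following for $i=1,\dots,p$:

1. Find a closed walk $Z=(\rho,s_i,\dots,t_i,\rho)$ with interior in $W$ that minimizes $\operatorname{len}_B$. This is a shortest-path computation.
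2. Process the unhit sets $L$ by decreasing size. If $Z$ visits $L$, replace the portion between its first and last visits to $L$ by a tight path inside $L$.
3. Record $Z$ and add its vertices to $B$.

Tight edges inside an unhit set have length zero, because every hit set that meets this set contains it. So the replacements do not increase $\operatorname{len}_B(Z)$.

After a set is processed, its visits form at most one interval of $Z$. Laminarity ensures that later replacements preserve this. Hence the recorded walk enters each previously unhit set at most once. With $B$ taken before the update,

$$c(Z)=\operatorname{len}_B(Z)+h(B\cup V(Z))-h(B).\tag{6}$$

Let $c_j$ be the total cost of the walks recorded in round $j$. Let $B_j$ be the set $B$ after that round, and put $h_j=h(B_j)$ and $h_0=0$. The triangle inequality gives $c_j\ge D(I)$.

The tour $T$ consists of one candidate closed walk for each pair. So the lengths of the walks chosen in round $j$, measured when they are chosen, sum to at most $\operatorname{len}_{B_j}(T)$. By (5), this is at most $\Delta+h_j$. Summing (6) over the round gives

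$$c_j\le\Delta+2h_j-h_{j-1}.$$

Thus $h_j\ge(h_{j-1}+c_j-\Delta)/2$, and induction yields

$$h_m\ge\sum_{j=1}^m2^{j-m-1}c_j-\Delta.\tag{7}$$

**Step 3: passing to the support.** Let $G_x$ be the support graph of $x$. By complementary slackness, its edges are tight and $x(\delta^-(L))=1$ for all $L\in\mathcal L$. However, $G_x[L]$ need not be strongly connected.

We claim the following. If $U\subseteq W$ has $x(\delta^-(U))=1$, then every circulation on $G_x$ sends the same amount into each strong component of $G_x[U]$ as into $U$.

To see this, let $C_1,\dots,C_t$ be these components in topological order, and take all cuts in $G_x$. We have $\delta^-(C_1)\subseteq\delta^-(U)$ and $x(\delta^-(C_1))\ge1$, so the two edge sets are equal. Symmetrically, $\delta^+(C_t)=\delta^+(U)$. If $t>1$, it follows that $\delta^+(C_1)=\delta^-(U\setminus C_1)$. Every circulation, including $x$, therefore sends the same amount into $U$, $C_1$ and $U\setminus C_1$. The claim follows by induction on $t$.

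Replace each $L\in\mathcal L$ by a strong component of $G_x[L]$. If $L$ meets $B_m$, choose a component that meets $B_m$. Add the weights of sets that coincide.

The new family is laminar. Indeed, if $L'\subseteq L$, the component chosen for $L'$ lies within one strong component of $G_x[L]$. By the claim, we obtain a strongly laminar instance on $G_x$ in which every Eulerian multiset $F$ still has $c_y(F)=c(F)$. Its total weight is still $\mathrm{LP}$, and the weight hit by $B_m$ is still $h_m$.

**Step 4: completing the tour.** Apply the augmentation algorithm to this instance and $B_m$. All recorded walks pass through $\rho$, so adding them to its output gives a tour of $G_\lambda$. By (5) and (7), the cost of this tour is at most

$$\sum_{j=1}^mc_j+\alpha\,\mathrm{LP}-rh_m\ \le\ \alpha\,c(T)-(\alpha-r)\Delta-\sum_{j=1}^m\bigl(r2^{j-m-1}-1\bigr)c_j.$$

Since $2^m\le r\le\alpha$, all coefficients in parentheses are nonnegative. Using $\Delta\ge0$ and $c_j\ge D(I)$, the cost is at most $\alpha\,c(T)-\gamma D(I)$. ∎

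Propositions 8 and 10 with $m=1$ give a transfer with arbitrarily small loss.

**Corollary 11.** An $(\alpha,r)$-augmentation algorithm with $4<r\le\alpha$ yields an $(\alpha+\varepsilon)$-approximation for Asymmetric Multi-Path TSP in time $n^{O(k)}$, for every fixed $\varepsilon>0$.

By Lemma 9, this already gives ratio $12+2\sqrt2+\varepsilon$ without using [HY26].

### 6.3 Proof of Theorem 1

Take $\eta=6.83>4+2\sqrt2$. Lemma 9 gives a $(14.83,\,12.83)$-augmentation algorithm. Apply Proposition 10 with $m=3$. Since $\frac78\cdot12.83-3>8.2$, we obtain a $(14.83,\,8.2)$-tour algorithm.

The ATSP algorithm of [HY26, Theorem 1.1] is a $(12.261,\,0)$-tour algorithm. Run both and keep the cheaper tour. Its cost is at most

$$\tfrac78\cdot12.261\,c(T)+\tfrac18\bigl(14.83\,c(T)-8.2\,D(I)\bigr)\le12.59\,c(T)-1.025\,D(I).$$

This is a $(12.59,\,1.025)$-tour algorithm. Proposition 8 with $\varepsilon=0.01$ gives ratio $12.6$ in time $n^{O(k)}$. ∎

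## 7. Remarks

These remarks are not used in the proofs.

**Why a diameter bound does not suffice.** Li's analysis splits the vertex set repeatedly. It charges each fragment of the optimum in a final part the diameter of that part, and needs the total charge to be $O(\mathrm{OPT})$.

Suppose the optimum consists of $k$ paths with about $\sqrt{\log k}$ vertices each. Suppose also that the optimum and the reference solution together form a bounded-degree expander, whose graph metric gives the costs. If every set in the decomposition has $O(k)$ fragments of these two solutions, some final part contains all but $O(k)$ vertices. Its charge is $\Omega(k\log k)$, whereas $\mathrm{OPT}=O(k\sqrt{\log k})$. Lemma 6 avoids diameters altogether, and its error term $S$ never exceeds $\mathrm{OPT}$.

**The remaining gap to ATSP.** Hajiaghayi and Yun also prove an augmentation bound that decreases with the dual weight already visited. If it holds for arbitrary vertex sets $B$ in the form required by Corollary 11, then the ratio in Theorem 1 becomes $R_*+\varepsilon$. I have not verified this and do not claim it.
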